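\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\polylog}{\mathrm{polylog}}
\DeclareMathOperator{\block}{block}
\DeclareMathOperator{\score}{score}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{definition}{Definition}

\title{Computing Absolutely Normal Numbers in Logarithmic Space and Just Above Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A real number is {\sl absolutely normal\/} if its blocks of digits are equidistributed in every integer base. This paper constructs an absolutely normal number whose first $n$ bits can be computed in $O(\log n)$ space, which is optimal, and by uniform threshold circuits of constant depth. The same bits can be computed in $O(nf(n))$ steps of a random access machine, where $f$ is any prescribed computable function that increases to infinity, however slowly. A second construction achieves discrepancy $O(N^{-1/2}(\log N)^{\varepsilon})$ in every base in logarithmic space, and $O(N^{-1/2})$ in space $O(\log^2 n)$. The method is to draw each long block of bits from a very small family of rational numbers.
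\end{abstract}

{\bf Keywords:} discrepancy, logarithmic space, normal numbers, small-bias distributions, threshold circuits

\section{Introduction}\label{sec1}

The study of numbers whose digits obey the law of large numbers began with Borel \cite{Bore09} in 1909. A real number $x$ is {\sl normal\/} in base $b$ if each string of $m$ digits occurs in its base-$b$ expansion with limiting frequency $b^{-m}$, and {\sl absolutely normal\/} if this holds for every $b\ge 2$. Borel showed that the exceptions form a null set. Normality does not carry over from one base to another \cite{Cass59,Schm60}, so an absolutely normal number has infinitely many separate requirements to meet. The standard reference is Bugeaud's monograph \cite{Buge12}.

For a single base the requirement is cheap. Champernowne's number $0.123456789101112\ldots$ \cite{Cham33} is written out by a counter, so $n$ of its digits take only logarithmic space, and its digits can be found in parallel. No comparable example is known for all bases, and no classical constant has been proven absolutely normal. One can still ask how much more it {\sl costs\/} to be normal in every base than in one.

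The known answers concern sequential time. Turing's algorithm \cite{Turi92}, as completed by Becher, Figueira, and Picchi \cite{BeFiPi07}, takes doubly exponential time. Becher, Heiber, and Slaman \cite{BeHeSl13} brought this down to $O(n^2f(n))$ operations for an arbitrarily slowly growing $f$, and Figueira and Nies \cite{FigNie15} also obtained polynomial time. Lutz and Mayordomo \cite{LutMay21} then reached time $n\,\polylog(n)$ by diagonalizing against Lempel-Ziv martingales in all bases. These fast algorithms make a long chain of choices, each depending on all the digits already written. We know of no earlier construction in polylogarithmic space or polylogarithmic parallel time.

A related line of work concerns the speed of convergence to normality, measured by the discrepancy $D_N$ of the first $N$ fractional parts of $b^nx$. For almost every $x$ its upper order is $\sqrt{\log\log N/N}$ \cite{Phil75}. Levin \cite{Levi79,AlvBec17} constructed an $x$ with $D_N=O(N^{-1/2}\log^3N)$ in every base. Aistleitner, Becher, Scheerer, and Slaman \cite{ABSS17} achieved $O(N^{-1/2})$ in exponential time and asked whether polynomial time suffices. A trade-off between efficiency and discrepancy had been suspected \cite{Sche17}.

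In this paper we show that normality in every base costs very little. We construct an absolutely normal number whose first $n$ bits can be computed
\begin{itemize}
\item in space $O(\log n)$, the least possible for any irrational number;
\item by uniform threshold circuits of constant depth and polynomial size, hence in parallel time $O(\log n)$; and
\item in time $O(nf(n))$ on a random access machine and $O(nf(n)\log n)$ on a multitape Turing machine, for any prescribed computable, nondecreasing, unbounded $f$.
\end{itemize}
The number is the same in all three statements, but the algorithms differ. We also obtain discrepancy $O(N^{-1/2}(\log N)^\varepsilon)$ in every base in logarithmic space, and the bound $O(N^{-1/2})$ of \cite{ABSS17} in polynomial time and space $O(\log^2n)$. The bits of these last numbers are, over long stretches, just the parities of the residues $2^ia \bmod p$.

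The difficulty is that changing one binary digit of $x$ scrambles all its later digits in base 3. We do not try to control this effect. Instead we find small families of tiny rational numbers such that, {\sl whatever\/} has been written so far, some member of the family makes a long stretch of digits look normal in many bases at once. A member is named by a short {\sl key}, and all the keys that affect the first $n$ bits fit into $O(\log n)$ bits. The chain of choices can therefore be guessed and checked in parallel.

Several ingredients have precedents. Choosing a good block at each stage by averaging is the method of \cite{Turi92,Levi79,ABSS17}, where the candidates are exponentially numerous. Building normal numbers from periodic expansions goes back to Stoneham \cite{Ston73}. Our second family is an integer analogue of the small-bias sample spaces of \cite{NaoNao93,AGHP92}; fractions with varying prime denominators serve a similar purpose in \cite{AIKPS90}. The decomposition of intervals used to estimate its discrepancy follows \cite{Phil75,ABSS17}.

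Section \ref{sec2} sets up expansions determined by keys and shows how to compute them in small space. Section \ref{sec3} gives the first family, and Section \ref{sec4} shows how to search it quickly. Section \ref{sec5} gives the second family and bounds the resulting discrepancy. Section \ref{sec6} assembles the main theorems, and Section \ref{sec7} states what remains open.

Space is measured on the work tapes of a Turing machine that has no input and writes successive bits on a write-only tape. Our random access machine (RAM) has unit cost for the usual arithmetic on words of $O(\log n)$ bits.

\section{Keyed Expansions}\label{sec2}

Logarithms are to base 2, $\{u\}$ is the fractional part of $u$, and $e(u)=e^{2\pi iu}$. The base-$b$ digit of $u$ in {\sl position\/} $i\ge1$ is $\lfloor b^iu\rfloor \bmod b$. We identify a binary string $X$ with the integer that it denotes and write $0.X=X/2^{|X|}$.

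A number is {\sl simply normal\/} in base $b$ if each digit has limiting frequency $1/b$. A number that is simply normal in every base is absolutely normal \cite[Chapter 4]{Buge12}.

We write $\TC$ for the class of functions computed by DLOGTIME-uniform threshold circuits of constant depth and polynomial size. We use the following facts \cite{BaImSt90,HeAlBa02}.
\begin{itemize}
\item $\TC$ contains every function computable in logarithmic time, as well as counting, comparison, iterated addition, iterated multiplication, and division of binary integers. In particular it contains powering with the exponent given in unary.
\item $\TC$ is closed under composition and under running polynomially many instances in parallel.
\item Every function in $\TC$ is computable in logarithmic space, and by circuits of logarithmic depth and bounded fan-in.
\end{itemize}

\begin{definition}
A {\sl scheme\/} consists of integers $2\le t_0<t_1<\cdots$ and, for each $k\ge 0$, a nonempty set $\K_k\subseteq\{0,1\}^{s_k}$ of {\sl keys\/} and maps
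\[\block_k:\K_k\to\{0,1\}^{t_{k+1}-t_k},\qquad \score_k:\{0,1\}^{t_k}\times\K_k\to\Q.\]
Let $X_0$ be the string of $t_0$ zeros. At {\sl stage\/} $k$ the {\sl selected key\/} $\kappa_k$ is the lexicographically first key that minimizes $\score_k(X_k,\cdot)$, and $X_{k+1}$ is $X_k$ followed by $\block_k(\kappa_k)$. The infinite sequence extending every $X_k$ is the {\sl expansion\/} of the scheme, and $x=\lim_k 0.X_k$ is its {\sl value}.
\end{definition}

Note that a block depends on its own key alone, and that
\begin{equation}\label{eqtail}
0\le x-0.X_k\le 2^{-t_k}.
\end{equation}
If $x$ is irrational, then the expansion of the scheme is the binary expansion of $x$.

\begin{definition}
A scheme is {\sl admissible\/} if it has the following two properties.
\begin{enumerate}
\item $2t_k\le t_{k+1}\le t_k^2$ and $s_k=O(\log t_k)$.
\item Given $1^n$, the numbers $t_k,t_{k+1},s_k$ for all $k$ with $t_k\le n$ are computable in $\TC$. Given also such a $k$ and the arguments, so are membership in $\K_k$ and the values of $\block_k$ and $\score_k$.
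\end{enumerate}
It has {\sl short keys\/} if, in addition, $s_0+\cdots+s_k=O(\log t_k)$.
\end{definition}

\begin{theorem}\label{theo21}
Consider the expansion of an admissible scheme.
\begin{enumerate}
\item Its first $n$ bits can be generated in polynomial time and space $O(\log^2n)$ simultaneously.
\item If the scheme has short keys, then the map from $1^n$ to the first $n$ bits is in $\TC$, and these bits can be generated in space $O(\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $n>t_0$, and let $k$ satisfy $t_k<n\le t_{k+1}$. Then $k\le\log n$ and $t_{k+1}\le n^2$, and each stage $j\le k$ has $n^{O(1)}$ keys.

For part 1, run the stages in order and store only the selected keys, which take $O(\log^2n)$ bits. Any bit of $X_j$ can be recomputed from them with $O(\log n)$ further space, and hence so can any bit of a score. Each stage tries all its keys in polynomial time.

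For part 2, there are only $n^{O(1)}$ sequences $(\kappa'_0,\ldots,\kappa'_k)$ with $\kappa'_j\in\{0,1\}^{s_j}$. Process them all in parallel. For each one, check that $\kappa'_j\in\K_j$ for all $j$, compute all the blocks $\block_j(\kappa'_j)$, and concatenate them to form strings $X'_0,\ldots,X'_{k+1}$. Then check, for all $j$ in parallel, that $\kappa'_j$ is the first minimizer of $\score_j(X'_j,\cdot)$, by comparing it with every other key. By induction on $j$, exactly one sequence passes all the checks, namely $(\kappa_0,\ldots,\kappa_k)$. Output the first $n$ bits of its string $X'_{k+1}$.

This is a fixed number of $\TC$ steps. A generator keeps $n$ in a binary counter and simulates the corresponding logarithmic-space machine on $1^n$ for $n=1,2,\ldots$, printing the $n$th bit each time.
\end{proof}

\section{Periodic Perturbations}\label{sec3}

Our first family rests on a simple fact. If a random periodic pattern is added to an arbitrary base-$b$ expansion, then each window as long as the period becomes almost uniformly distributed.

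Call a string of $\ell$ base-$b$ digits {\sl skewed\/} if the number of occurrences of some digit in it differs from $\ell/b$ by more than $\ell^{3/4}$.

\begin{lemma}\label{lem31}
Let $b\ge2$, $\ell\ge1$, and $n\ge m\ge0$ be integers, let $v\ge0$ be real, and let $a$ be uniformly distributed on $\{0,\ldots,b^\ell-2\}$. The base-$b$ digits of
\[u=v+\frac{a}{b^m(b^\ell-1)}\]
in positions $n+1,\ldots,n+\ell$ form a skewed string with probability at most $4be^{-2\sqrt\ell}$.
\end{lemma}

\begin{proof}
Since $b^{n-m}$ is invertible modulo $b^\ell-1$, the point $\{b^nu\}$ is uniformly distributed on $b^\ell-1$ equally spaced points of the circle. An interval of length $b^{-\ell}$ contains at most one of them. So each string occurs in the given positions with probability at most $1/(b^\ell-1)\le2b^{-\ell}$. By Hoeffding's inequality, at most a fraction $2be^{-2\sqrt\ell}$ of all strings are skewed.
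\end{proof}

We give each base a pattern of its own. From the viewpoint of one base, the patterns of the other bases are just part of the arbitrary number $v$.

\begin{construction}\label{cons32}
Let $(\ell_k)$ be an unbounded sequence of integers with $\ell_0=4$ and $\ell_k\le\ell_{k+1}\le\ell_k+1$. Put $t_0=2^{64}$ and $t_{k+1}=2^{\ell_k^3}t_k$. Since $\ell_{k+1}^3\le2\ell_k^3$, induction gives
\begin{equation}\label{eqell}
2^{\ell_k^3}\le t_k.
\end{equation}

To describe stage $k$, write $\ell=\ell_k$, $t=t_k$, and $T=t_{k+1}$. For $2\le b\le\ell$ let
\[m_b=\min\{m: b^m\ge\ell2^t\},\qquad m'_b=\max\{m:b^m\le2^T\}.\]
Thus $t/\ell\le m_b\le m'_b\le T$. A key is a tuple $a=(a_2,\ldots,a_\ell)$ with $0\le a_b\le b^\ell-2$, written with $s_k=\ell^3$ bits. Let
\[\delta(a)=\sum_{b=2}^{\ell}\frac{a_b}{b^{m_b}(b^\ell-1)}.\]
Then $0\le\delta(a)<2^{-t}$. We let $\block_k(a)$ be the integer $\lfloor2^T\delta(a)\rfloor$, written with $T-t$ bits.

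For each $b$, cut the positions $m_b+1,\ldots,m'_b$ into consecutive {\sl cells\/} of length $\ell$, discarding a final incomplete cell. Given $X\in\{0,1\}^t$, let $u=0.X+\delta(a)$. Let $c_b(N)$ be the number of cells that end at or before position $N$ and in which the base-$b$ digits of $u$ form a skewed string. Define
\[\score_k(X,a)=\max\left\{\frac{c_b(2^j)}{2^j}\;:\;2\le b\le\ell,\ \ t/\ell\le2^j\le T\right\}.\]
\end{construction}

\begin{theorem}\label{theo33}
The value $x$ of the scheme in Construction \ref{cons32} is absolutely normal.
\end{theorem}

\begin{proof}
Fix $b$, and consider a stage $k$ so late that $\ell\ge\max\{b,17\}$ and $8\ell^6\le e^{2\sqrt\ell}$. In the claims below, $u$ and $c_b$ refer to $X_k$ and the selected key.

\begin{claim}\label{cl34}
If $m_b\le N\le T$, then $c_b(N)\le2N/\ell^2$.
\end{claim}

Choose a key uniformly at random. For any base $b'\le\ell$, condition on all entries of the key except $a_{b'}$. By Lemma \ref{lem31}, each cell of that base is skewed with probability at most $4\ell e^{-2\sqrt\ell}$. At most $2^j/\ell$ cells end by position $2^j$, so each ratio in the definition of the score has expectation at most $4e^{-2\sqrt\ell}$.

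There are fewer than $\ell$ bases and at most $\ell^3+\log\ell+1\le2\ell^3$ values of $j$. The expected score is therefore at most $8\ell^4e^{-2\sqrt\ell}\le\ell^{-2}$, and the selected key does at least as well. Since $T$ is a power of 2, there is a $j$ with $N\le2^j<2N$ and $2^j\le T$. The claim follows.

\begin{claim}\label{cl35}
If a cell ends at position $N$, then the digits of $x$ form a skewed string in at most $c_b(N)+1$ of the cells that end by position $N$.
\end{claim}

By (\ref{eqtail}) and the definition of the block, both $x$ and $u$ lie in the interval $[0.X_{k+1},\,0.X_{k+1}+2^{-T}]$. Since $b^N\le2^T$, the integers $\lfloor b^Nx\rfloor$ and $\lfloor b^Nu\rfloor$ differ by at most 1. Adding or subtracting 1 changes only a terminal run of equal digits and the digit just before that run. So, with at most one exception, each cell up to $N$ in which $x$ and $u$ differ is one in which the digits of $u$ are constant. A constant string is skewed, because $\ell/2>\ell^{3/4}$. This proves the claim.

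\medskip
Now write $m(k)$ for the value of $m_b$ at stage $k$. The definitions give $0\le m(k+1)-m'_b\le2+\log(\ell+1)\le\ell$. Let $m(k)<N\le m(k+1)$, and count the occurrences of a given digit of $x$ in positions $m(k)+1,\ldots,N$.

Among these positions there are at most $N/\ell$ complete cells. Each unskewed cell contributes an error of at most $\ell^{3/4}$. By Claims \ref{cl34} and \ref{cl35}, at most $2N/\ell^2+1$ of the cells are skewed. At most $2\ell$ positions lie in no complete cell. Hence the count differs from $(N-m(k))/b$ by at most
\[N\ell^{-1/4}+\frac{2N}{\ell}+3\ell=O\big(N\ell_k^{-1/4}\big),\]
where we used $N\ge t/\ell\ge2^{\ell^3}/\ell$.

Finally, $m(k+1)\ge2m(k)$ and $\ell_k\to\infty$. Summing over the stages shows that each digit occurs $N/b+o(N)$ times in the first $N$ positions. So $x$ is simply normal in every base, and thus absolutely normal.
\end{proof}

\section{Avoiding Base Change}\label{sec4}

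To score a key we need the digits of $u$ in several bases. The usual way of converting a long number between bases costs a logarithmic factor more than a multiplication. We avoid conversion by recomputing $u$ from the keys separately in each base.

Let $M(n)=n\log n$ for multitape Turing machines and $M(n)=n$ for the RAM. In each model, two $n$-bit integers can be multiplied in time $O(M(n))$ \cite{HarHoe21,Scho80}. The next lemma is standard, and we include a proof to cover both models.

\begin{lemma}\label{lem41}
Given $b$ and integers written with at most $n$ base-$b$ digits, their sum, difference, product, and integer quotient can be computed in base $b$ in time $b^{O(1)}M(n)$. So can any power of such an integer that has at most $n$ digits.
\end{lemma}

\begin{proof}
Sums and differences are immediate. For a product, group the digits $g=\lceil\log n\rceil$ at a time and regard the factors as polynomials in $b^g$. Convert each coefficient to binary. The coefficients of the product polynomial are less than $nb^{2g}\le b^{3g}$. They can therefore be read from a single product of binary integers of $O(n\log b)$ bits, formed by spacing the coefficients $3g\lceil\log b\rceil$ bits apart.

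Convert these coefficients back to base $b$. Those whose indices agree modulo 3 occupy disjoint positions, so the desired product is a sum of three base-$b$ integers. By school methods, each of the $O(n/g)$ short conversions takes $b^{O(1)}g^2$ Turing machine steps or $b^{O(1)}g$ RAM steps. This is within the bound.

Newton's iteration for a quotient, in any base, uses a bounded number of products at each of a geometric sequence of lengths \cite[Chapters 1 and 3]{BreZim10}. The same is true of repeated squaring.
\end{proof}

\begin{theorem}\label{theo42}
Suppose that $\ell_k$ is computable from $k$ in time $O(k+1)$. Then stages $0,\ldots,k$ of Construction \ref{cons32} can be carried out, and $X_{k+1}$ written, in time $O\big(2^{3\ell_k^3}M(t_k)\big)$.
\end{theorem}

\begin{proof}
We store the selected keys and the exponents $m_c$ of all past stages. Consider stage $k$, with $\ell,t,T$ as before. The new exponents $m_c$ and $m'_c$ are found by computing $\ell2^t-1$ and $2^T$ in base $c$ and counting digits.

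For a key $a$ we have $\delta(a)=A/Q$, where
\[Q=\prod_{c=2}^{\ell}c^{m_c}(c^\ell-1),\qquad A=\sum_{c=2}^{\ell}\frac{a_cQ}{c^{m_c}(c^\ell-1)}.\]
By (\ref{eqell}), $A<Q\le2^{3\ell t}\le2^T$. Write $A_j,Q_j$ for these integers at stage $j$ with the selected key. Then
\begin{equation}\label{eqrec}
X_0=0,\qquad X_{j+1}=2^{t_{j+1}-t_j}X_j+\left\lfloor\frac{2^{t_{j+1}}A_j}{Q_j}\right\rfloor .
\end{equation}

Fix a key $a$ and a base $b\le\ell$. Step $j$ of (\ref{eqrec}), including the computation of $A_j$ and $Q_j$, consists of $O(\ell)$ operations of the kinds in Lemma \ref{lem41}, on integers of $O(t_{j+1})$ bits. Its inputs, apart from $X_j$ and exponents, have $O(\ell^2)$ bits and can be converted directly. The $t_j$ grow at least geometrically, so evaluating (\ref{eqrec}) from the beginning in base $b$ yields $X_k$ in base $b$ in time $\ell^{O(1)}M(T)$.

Within the same bound we compute, in base $b$,
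\[\big\lfloor b^{m'_b}u\big\rfloor=\left\lfloor\frac{b^{m'_b}(X_kQ+2^tA)}{2^tQ}\right\rfloor .\]
One scan of these digits gives all the numbers $c_b(2^j)$.

Doing this for all bases and all of the at most $2^{\ell^3}$ keys finds the selected key. Then (\ref{eqrec}) in base 2 gives $X_{k+1}$. Since $T=2^{\ell^3}t\le t^2$, we have $M(T)\le2^{\ell^3+1}M(t)$. So stage $k$ takes time
\[2^{\ell^3}\ell^{O(1)}M(T)=O\big(2^{3\ell^3}M(t)\big).\]
These bounds at least double from each stage to the next, and the theorem follows.
\end{proof}

\section{Prime Denominators}\label{sec5}

The family of Section \ref{sec3} is so small that it gives only slow convergence to normality. We now use a family of polynomial size, which serves all bases with a single fraction.

For a finite set $I$ of nonnegative integers, let
\[\Delta_b(v;I)=\sup_{0\le\gamma\le1}\Big|\#\{n\in I:\{b^nv\}<\gamma\}-\gamma|I|\Big|.\]
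This is at most $|I|$ and is subadditive over disjoint unions. The number of the points $\{b^nv\}$, $n\in I$, in any arc of the circle differs from $|I|$ times the length of the arc by at most $2\Delta_b(v;I)$. In particular, the discrepancy of the first $N$ points is at most $2\Delta_b(v;[0,N))/N$. Enlarging and shrinking arcs by $1/T$ at each end also shows that
\begin{equation}\label{eqpert}
\Delta_b(v';I)\le2\Delta_b(v;I)+2
\end{equation}
whenever $|I|\le T$ and $b^n|v-v'|\le1/T$ for all $n\in I$.

\begin{construction}\label{cons51}
Fix an even integer $q\ge4$ and one of two schedules: the {\sl squaring\/} schedule $t_k=2^{2^k}$ or the {\sl doubling\/} schedule $t_k=2^{k+1}$. At stage $k$ write $t=t_k$, $T=t_{k+1}$, and $F=T^{2q^2}$.

A key is a pair $(p,a)$, where $p\le F^3$ is an odd prime and $0\le a<p$. Its block consists of the first $T-t$ binary digits of $a/p$. For $2\le b\le T$ let
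\[I_b=\{n\ge0: F2^t\le b^n\le2^T/T\},\]
so that $t/b<n<T$ for all $n\in I_b$. Put
\[\Delta_{b,r}(v)=\max_{N\le2^r}\Delta_b\big(v;I_b\cap[0,N)\big).\]
Given $X\in\{0,1\}^t$, let $X'$ be $X$ followed by the block of $(p,a)$, and define
\[\score_k(X,(p,a))=\max\left\{\frac{\Delta_{b,r}(0.X')^2}{b^6\,2^r}\;:\;2\le b\le T,\ \ r\ge0,\ \ t/b\le2^r\le T\right\}.\]
\end{construction}

In this section implied constants depend only on $q$. In the next three lemmas we fix a stage and a string $X$. We choose $p$ uniformly among the odd primes up to $F^3$, choose $a$ uniformly in $\{0,\ldots,p-1\}$, and put
\[u=0.X+2^{-t}a/p.\]
Expectations and norms $\|\cdot\|_q$ refer to this choice.

\begin{lemma}\label{lem52}
If $\theta$ is real and $F\le|\theta|\le F2^T$, then $\E\,e(\theta a/p)=O(1/F)$.
\end{lemma}

\begin{proof}
At most $2F$ integers lie at distance less than $F$ from $\theta$. Each is nonzero and at most $2F2^T$ in absolute value, so each has $O(T)$ prime divisors. By Chebyshev's estimate, $p$ divides one of them with probability $O(FT\cdot\log F/F^3)=O(1/F)$. For every other $p$, summing a geometric series gives
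\[\Big|\frac1p\sum_{a=0}^{p-1}e(\theta a/p)\Big|\le\frac{1}{2\,\mathrm{dist}(\theta,p\Z)}\le\frac1{2F}.\qedhere\]
\end{proof}

A {\sl $b$-adic interval of order\/} $h\ge1$ is an interval $[ib^{-h},(i+1)b^{-h})\subseteq[0,1)$ with $i$ an integer. For such an interval $A$ and a set $J\subseteq I_b$, write
\[S_{J,A}(v)=\sum_{n\in J}\big(\mathbf 1_A(\{b^nv\})-b^{-h}\big).\]

\begin{lemma}\label{lem53}
$\|S_{J,A}(u)\|_q=O\big(h\,(1+\sqrt{|J|b^{-h}})\big)$.
\end{lemma}

\begin{proof}
Write $S=S_{J,A}$. First let $v$ be uniformly distributed on $[0,1)$. For $n$ in a fixed residue class modulo $h$, the events $\{b^nv\}\in A$ depend on disjoint sets of digits, so they are independent. A sum of at most $|J|$ independent centered indicators, each of probability $b^{-h}$, has $q$th moment $O(1+(|J|b^{-h})^{q/2})$. The triangle inequality over the $h$ classes gives the stated bound for $(\int_0^1S^q)^{1/q}$. It thus suffices to prove that
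\begin{equation}\label{eqfool}
\E\,S(u)^q=O\Big(1+\int_0^1S^q\Big).
\end{equation}

Let $H=T^q$. By Selberg's construction \cite[Chapter 1]{Mont94}, there are real trigonometric polynomials $\psi^-\le\mathbf 1_A\le\psi^+$ of degree at most $H$ whose integrals are $b^{-h}\mp1/(H+1)$, respectively. Put
\[\psi=\tfrac12(\psi^++\psi^-)-b^{-h},\qquad\varphi=\tfrac12(\psi^+-\psi^-).\]
Since $\varphi\ge0$, its Fourier coefficients are bounded by its mean $1/(H+1)$. Hence $\varphi\le2$ and $|\psi|\le3$. Let
\[P(v)=\sum_{n\in J}\psi(b^nv),\qquad R(v)=\sum_{n\in J}\varphi(b^nv).\]
Then $|S-P|\le R$. Since $|J|\le T$,
\[\int_0^1R^q\le(2T)^{q-1}\int_0^1R\le(2T)^{q-1}T/H=O(1).\]

Now $P^q+R^q$ is a trigonometric polynomial. The absolute values of its coefficients sum to $O((HT)^q)=O(F)$. Each of its frequencies has the form $\xi=\sum_{i=1}^qh_ib^{n_i}$, with integers $|h_i|\le H$ and $n_i\in I_b$. If $\xi\ne0$, then $\xi$ is a nonzero multiple of $b^{\min n_i}$, so $F2^t\le|\xi|\le F2^T$. Lemma \ref{lem52}, with $\theta=\xi2^{-t}$, then gives $\E\,e(\xi u)=O(1/F)$. Therefore
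\[\E\,\big(P(u)^q+R(u)^q\big)=\int_0^1(P^q+R^q)+O(1).\]
Together with $|S|\le|P|+R$ and $|P|\le|S|+R$, this proves (\ref{eqfool}).
\end{proof}

\begin{lemma}\label{lem54}
If $1\le2^r\le T$, then $\|\Delta_{b,r}(u)\|_q=O(b^22^{r/2})$.
\end{lemma}

\begin{proof}
Let $h^*$ be the least positive integer with $b^{h^*}\ge2^{r/2}$. Then $h^*\le r+1$ and $b^{h^*}\le b2^{r/2}$. Any interval $[0,\gamma)$ lies between two intervals whose lengths differ by at most $b^{-h^*}$, each of which is a disjoint union of at most $b$ $b$-adic intervals of each order $h\le h^*$. Likewise, for $N\le2^r$, the set $[0,N)$ is a disjoint union of sets $J=[i2^j,(i+1)2^j)\subseteq[0,2^r)$, at most one for each $j\le r$. Hence
\[\Delta_{b,r}(u)\le2^{r/2}+b\sum_{j=0}^r\sum_{h=1}^{h^*}\max_{J,A}|S_{J\cap I_b,A}(u)|,\]
where the maximum is over the $2^{r-j}$ such sets $J$ of length $2^j$ and the $b^h$ intervals $A$ of order $h$.

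Bound the $q$th power of the maximum by the sum of the $q$th powers. By Lemma \ref{lem53} and $q\ge4$, the maximum has norm
\[O\Big((2^{r-j}b^h)^{1/4}\,h\,\big(1+2^{j/2}b^{-h/2}\big)\Big).\]
The terms $h2^{r/4}2^{j/4}b^{-h/4}$ sum to $O(2^{r/2})$. The remaining terms sum to at most $(r+1)^3(b2^{3r/2})^{1/4}=O(b2^{r/2})$.
\end{proof}

\begin{theorem}\label{theo55}
Let $x$ be the value of the scheme in Construction \ref{cons51}. For all $b\ge2$ and $N\ge2$,
\[\Delta_b(x;[0,N))=O\big(b^4\sqrt N\,\Lambda^{1/q}\big),\]
where $\Lambda=\log N$ for the squaring schedule and $\Lambda=1$ for the doubling schedule.
\end{theorem}

\begin{proof}
Consider a stage $k$, and let $\lambda_k=\log(T/t)\ge1$.

\begin{claim}\label{cl56}
For $2\le b\le T$ and $N\ge1$,
\[\Delta_b\big(x;I_b\cap[0,N)\big)=O\big(b^3\sqrt{\min\{N,T\}}\;\lambda_k^{1/q}\big).\]
\end{claim}

For every key, $|0.X'-u|\le2^{-T}$. By (\ref{eqpert}), Lemma \ref{lem54} therefore holds with $0.X'$ in place of $u$. For each $b$, the score involves at most $\lambda_k+\log b+1\le2b\lambda_k$ values of $r$. Hence
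\[\E\,\score_k^{q/2}=O\Big(\sum_{b\ge2}b\lambda_k\,b^{-q}\Big)=O(\lambda_k),\]
and the selected key has score $O(\lambda_k^{2/q})$.

If $\min\{N,T\}\le t/b$, then $I_b\cap[0,N)$ is empty. Otherwise the least $r$ with $2^r\ge\min\{N,T\}$ occurs in the definition of the score, and this gives the claimed bound for $0.X_{k+1}$. By (\ref{eqtail}) and (\ref{eqpert}), it holds for $x$ too.

\medskip
Now fix $b$ and $N$. We may assume that $b\le N$, since otherwise the theorem is trivial. Let
\[R_k=\{n: 0\le n<N,\ \ 2^{t_k}\le b^n<2^{t_{k+1}}\}.\]
These sets partition $[0,N)$, apart from at most two indices. If $R_k$ is nonempty, then $t_k<Nb\le N^2$. So there are $O(\log N)$ nonempty sets, and for each of them $\log t_{k+1}=O(\log N)$ and $\lambda_k=O(\Lambda)$.

If $b\le t_{k+1}$, then $R_k$ consists of the set in Claim \ref{cl56} and $O(\log t_{k+1})$ further indices. If $b>t_{k+1}$, then $|R_k|\le\min\{N,t_{k+1}\}\le b$. In both cases
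\[\Delta_b(x;R_k)=O\big(b^3\sqrt{\min\{N,t_{k+1}\}}\;\Lambda^{1/q}+\log N\big).\]
The $t_k$ at least double at each stage, and at most $\log b+2$ indices $k$ satisfy both $t_k<Nb$ and $t_{k+1}>N$. So the square roots sum to $O(b\sqrt N)$. The terms $\log N$ sum to $O(\log^2N)=O(\sqrt N)$.
\end{proof}

\section{Absolutely Normal Numbers}\label{sec6}

It remains to choose the parameters and to check that our schemes are admissible.

\begin{theorem}\label{theo61}
Let $f$ be a computable, nondecreasing, unbounded function with positive integer values. There is an absolutely normal number $x$ with all of the following properties.
\begin{enumerate}
\item The map from $1^n$ to the first $n$ bits of $x$ is in $\TC$.
\item The first $n$ bits of $x$ can be generated in space $O(\log n)$.
\item The bits of $x$ can be generated in order, with the $n$th bit appearing within $O(nf(n))$ steps on a RAM, or within $O(nf(n)\log n)$ steps on a multitape Turing machine.
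\end{enumerate}
\end{theorem}

\begin{proof}
Consider a Turing machine that does the following for $j=5,6,\ldots$ in turn. It tries $m=0,1,2,\ldots$ until it finds that $f(m)\ge2^{3j^3}$, and then it announces $j$. Let $\ell_k$ be the largest number announced in its first $\lfloor\log(k+1)\rfloor$ steps, or 4 if there is none.

This sequence meets the requirements of Construction \ref{cons32} and Theorem \ref{theo42}. If $\ell_k>4$, then the corresponding $m$ is at most $k$, so $2^{3\ell_k^3}\le f(k)$. Let $x$ be the value of the resulting scheme. By Theorem \ref{theo33} it is absolutely normal, and in particular irrational.

If $t_k<n\le t_{k+1}$, then $k\le n$. By Theorem \ref{theo42}, the $n$th bit appears within $O(2^{3\ell_k^3}M(t_k))=O(f(n)M(n))$ steps. This is part 3.

By (\ref{eqell}) we have $2t_k\le t_{k+1}\le t_k^2$, and
\[s_0+\cdots+s_k=\log(t_{k+1}/t_0)\le2\log t_k.\]
Given $1^n$, only indices $k\le\log n$ matter. Each such $\ell_k$ is found by running a fixed machine for $O(\log\log n)$ steps, and $\log t_k=64+\sum_{j<k}\ell_j^3$. So the schedule is computable in $\TC$.

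The exponents $m_b$ and $m'_b$ are found by comparing powers in parallel. The integers $A$ and $Q$ of Section \ref{sec4} are obtained by powering, iterated multiplication, division, and iterated addition. The block and each digit $\lfloor b^iu\rfloor\bmod b$ are obtained by further products and divisions. A cell is skewed exactly when some digit count $c$ in it satisfies $(bc-\ell)^4>b^4\ell^3$. So the score is obtained by counting and comparing.

The scheme is therefore admissible and has short keys. Parts 1 and 2 follow from Theorem \ref{theo21}.
\end{proof}

\begin{observation}
The space bound in Theorem \ref{theo61} is optimal up to a constant factor. A generator that repeats a configuration prints an eventually periodic sequence. So a generator for an irrational number passes through at least $n$ configurations while printing $n$ bits, which requires space $\Omega(\log n)$.
\end{observation}

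Write $D^{(b)}_N(x)$ for the discrepancy of the points $\{b^nx\}$, $0\le n<N$.

\begin{theorem}\label{theo63}
\leavevmode
\begin{enumerate}
\item For every $\varepsilon>0$ there is a number $x$, with its first $n$ bits computable in $\TC$ and in space $O(\log n)$, such that for all $b,N\ge2$,
\[D^{(b)}_N(x)=O\big(b^4N^{-1/2}(\log N)^\varepsilon\big).\]
Moreover, there is a string of $O(\log n)$ bits from which any one of the first $n$ bits of $x$ can be computed in time $\polylog(n)$.
\item There is a number $x$, with its first $n$ bits computable in polynomial time and space $O(\log^2n)$ simultaneously, such that for all $b,N\ge2$,
\[D^{(b)}_N(x)=O\big(b^4N^{-1/2}\big).\]
\end{enumerate}
In particular, these numbers are absolutely normal.
\end{theorem}

\begin{proof}
Use Construction \ref{cons51}. For part 1 take the squaring schedule and $q\ge1/\varepsilon$, and for part 2 take the doubling schedule and $q=4$. Theorem \ref{theo55} gives the discrepancy bounds, and hence absolute normality.

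Both schemes are admissible. A key has $O(\log T)$ bits, so primality is tested by trying all divisors in parallel, and a block is a single quotient. The points $y_n=\{b^n\cdot0.X'\}=(b^nX'\bmod2^T)/2^T$ are computable in $\TC$. For $I\subseteq I_b$, the number $\Delta_b(0.X';I)$ is the maximum over $n\in I$ of
\[\big|\#\{i\in I:y_i<y_n\}-y_n|I|\big|\quad\text{and}\quad\big|\#\{i\in I:y_i\le y_n\}-y_n|I|\big|.\]
So the score is also computable in $\TC$. With the squaring schedule $s_k=O(2^k)$, and the scheme has short keys. The complexity bounds now follow from Theorem \ref{theo21}.

Finally, let $(p_k,a_k)$ be the selected keys. Since $p_k$ is odd, for $t_k<i\le t_{k+1}$ the $i$th bit of $x$ is
\[\big\lfloor2^{i-t_k}a_k/p_k\big\rfloor\bmod2=\big(2^{i-t_k}a_k\bmod p_k\big)\bmod2.\]
In part 1, the keys with $t_k<n$ have $O(\log n)$ bits in all. Given them, any of the first $n$ bits takes one exponentiation modulo a prime of $O(\log n)$ bits.
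\end{proof}

\section{Open Problems}\label{sec7}

The space needed to generate an absolutely normal number is now known up to a constant factor, but the time is not. Theorem \ref{theo61} stops short of linear time. Its algorithm performs long multiplications in each base that it tests, and the number of bases tested has to tend to infinity. Can an absolutely normal number be generated in time $O(n)$?

Our numbers are also not natural examples, since their keys are found by search. For the number in the first part of Theorem \ref{theo63}, that search is the only step that takes more than polylogarithmic time per bit. Is there a rule that gives suitable keys without testing them? More generally, is there an absolutely normal number whose $n$th bit, like the $n$th digit of Champernowne's number, can be computed from $n$ alone in time $\polylog(n)$?

\end{document}
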